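# Aligned electrons and the Monge ansatz for the Coulomb cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every number N ≥ 3 of electrons and every dimension d ≥ 2, we show that the Coulomb multi-marginal transport problem has no Monge minimizer on a whole L¹-ball of densities, centred at a spherically symmetric density. In particular, the ansatz fails for some radial, strictly positive, real-analytic densities. The obstruction comes from configurations aligned with the origin. Conversely, for radial densities in dimension d ≥ 3 we prove that alignment is the only possible obstruction. In its absence a cyclic Monge minimizer exists, for every N.

## 1. Introduction

Let ρ be a probability density on ℝ^d. A *plan* is a probability measure on (ℝ^d)^N whose N marginals all equal ρ. The strong-interaction limit of density functional theory [BDG, CFK] minimizes, over plans, the integral of

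$$C(X)=\sum_{i<j}\frac1{|x_i-x_j|},\qquad X=(x_1,\dots,x_N).$$

A *Monge plan* has the form $(\mathrm{id},T_2,\dots,T_N)_\#\rho$ with Borel maps $T_j$. It is *cyclic* if $T_j=T^{j-1}$ and $T^N=\mathrm{id}$ a.e. The Monge, or strictly-correlated-electrons, ansatz asserts that some Monge plan is optimal. It was developed in [SGS] with spherical densities as the main application; see also [S+, FGG].

### Previous results

The ansatz holds for N = 2 [CFK, BDG] and for d = 1 [CDD]. The infimum over cyclic Monge plans always equals the minimum over all plans [CD].

For radial densities, Pass [P] found optimal plans that are not Monge. Colombo and Stra [CS] and Bindini, De Pascale and Kausamo [BDK] showed that the radial maps proposed in [SGS], and their piecewise monotone variants, need not be optimal. These results do not exclude other Monge minimizers.

The strongest negative result is due to OpenAI [O]. For N = 3 and each d ≥ 2, it gives a smooth density with no Monge minimizer. That density is not radial. It is supported in five small balls, and its components are exact push-forwards of one another, up to constants.

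This leaves open whether the ansatz holds for spherical densities, for positive or analytic densities, or for generic densities. It also leaves the case N ≥ 4.

### New results

The first theorem answers all these questions negatively.

**Theorem A.** *Let N ≥ 3 and d ≥ 2. There are a radial probability density $\rho_*$ on ℝ^d and ε > 0 such that no probability density ρ with $\|\rho-\rho_*\|_{L^1}<\varepsilon$ admits an optimal Monge plan.*

No symmetry or regularity is required of ρ. Thus the densities satisfying the ansatz are not even dense in L¹. Convolving $\rho_*$ with a narrow Gaussian gives a radial, strictly positive, real-analytic counterexample.

For d = 3, Lieb [L, §3] proved that the densities of mixed N-electron ground states, with external potentials in $L^{3/2}+L^\infty$, are $L^1\cap L^3$-dense among densities with $\sqrt\rho\in H^1$. So the ansatz also fails for some ground-state densities.

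The second theorem locates the obstruction. Call a plan *invariant* if it is unchanged by permutations and by the diagonal action of G = O(d). Let

$$\Lambda_j(X)=\{x_1,\dots,x_N\}\cap\mathbb Rx_j$$

be the set of electrons aligned with $x_j$ and the origin.

**Theorem B.** *Let d ≥ 3, let ρ be radial, and let γ be an invariant plan of finite cost. Assume*

$$\Lambda_1(X)\ \text{ is γ-a.s. a Borel function of }x_1.\tag{H}$$

*Then γ is a weak limit of symmetrized cyclic Monge plans, each with exactly the same cost as γ. In particular, if γ is optimal, a cyclic Monge minimizer exists.*

Condition (H) holds trivially if, almost surely, no two electrons are aligned with the origin. By Theorem A it cannot be dropped.

**Corollary C.** *Let d ≥ 3 and let ρ be radial with finite optimal cost. A cyclic Monge minimizer exists in each of the following cases.*

1. *The reduced radial problem (see §2) has a cyclic Monge minimizer almost all of whose orbits have N distinct points.*
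2. *N = 3 and ρ is supported in an annulus $\{R\le|x|\le12R\}$.*
3. *3 ≤ N ≤ d+1 and ρ is supported in $\{R\le |x|\le(1+\delta_d)R\}$, where $\delta_d>0$ depends only on d.*

We do not compute ε, and we do not decide the ansatz for the density of any particular atom.

### Method

We start from the key idea of [BDK], which sharpens a lemma of [CS]: for well-separated radii the electrons align, and the cost becomes the one-dimensional Coulomb cost. An aligned configuration cannot be moved by rotating it about the axis through one of its electrons. We make such a rigid optimal family share a spherical shell with a second optimal family.

Sharing a component between two families is the mechanism of [GKR] and [O], and our final mass comparison follows [O]. Stability under L¹ perturbations comes from a further step: the Hessians of the Kantorovich potentials converge in measure. Theorem B uses a Baire category scheme of the kind familiar from convex integration [DS].

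## 2. The radial cost

Write $\xi_j=x_j/|x_j|$, and let dg be the Haar probability on G. For a tuple $r\in(0,\infty)^n$ of any length, put

$$c(r)=\min\{C(r_1\xi_1,\dots,r_n\xi_n):\xi\in(S^{d-1})^n\},$$

with c = 0 if n ≤ 1. The function c is continuous and symmetric.

For radial ρ, the *reduced problem* has cost c and marginals $|\cdot|_\#\rho$. Any plan for it lifts to a plan for ρ of the same cost: choose minimizing directions measurably and apply a random element of G. Hence the two problems have the same value, and optimal plans are concentrated on configurations that realize c [P].

Call r *regular* if its minimizers form a single G-orbit which is *nondegenerate*, meaning that the kernel of the Hessian in ξ is the tangent space of the orbit. Its *dipole* is then $D(r)=|\sum r_i\xi_i|$, evaluated at a minimizer. Call a regular r *aligned* if its minimizers lie on lines through the origin.

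**Lemma 1.** *Let $F_\lambda$ be G-invariant functions near an orbit $G\xi^0\subset(S^{d-1})^n$, smooth in (λ, ξ). Suppose this orbit is a nondegenerate minimum of $F_0$. For small λ, the minimizers of $F_\lambda$ in a small fixed invariant neighbourhood form one nondegenerate orbit $G\xi^\lambda$. The point $\xi^\lambda$ can be chosen smooth in λ and fixed by the stabilizer of $\xi^0$.*

*Proof.* Take a small normal disc to the orbit at $\xi^0$. It is invariant under the stabilizer and meets all nearby orbits transversally. In normal coordinates on the disc, $F_\lambda$ has positive definite Hessian. It therefore has a unique minimizer there, which is smooth in λ by the implicit function theorem. Uniqueness gives invariance under the stabilizer, and transversality gives nondegeneracy. ∎

Thus the regular tuples form an open set, c is smooth on it, and D is smooth where it is positive. The stabilizer of an aligned configuration fixes only the vectors on its line, so alignment is also an open condition. Near an aligned tuple there are constant signs $s_i$ with

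$$c(r)=\sum_{i<j}\frac1{|s_ir_i-s_jr_j|},\qquad \partial_{ij}c=-\frac{2s_is_j}{|s_ir_i-s_jr_j|^3}\ne0\quad(i\neq j).\tag{1}$$

**Lemma 2.** *Let $r^0$ be a regular n-tuple with $D(r^0)>0$. For r near $r^0$ and R large, (r, R) is regular, and it is aligned if $r^0$ is. Moreover*

$$c(r,R)=c(r)+\frac nR-\frac{D(r)}{R^2}+\frac{h(r,1/R)}{R^3},\tag{2}$$

*where h is smooth near $(r^0,0)$.*

*Proof.* Put s = 1/R. For $\omega\in S^{d-1}$,

$$\sum_i|R\omega-x_i|^{-1}=ns+s^2\Phi(X,\omega,s),\qquad \Phi(X,\omega,0)=\omega\cdot\sum_i x_i,$$

with Φ smooth. In any minimizing configuration, X is close to the minimizing orbit of $r^0$. There $\sum x_i\neq0$, so Φ has a unique nondegenerate minimizer ω(X, s), which is smooth and equivariant. The minimum is $-|\sum x_i|+O(s)$.

Apply Lemma 1 to $C(X)+s^2\min_\omega\Phi$, with parameters (r, s). This gives a unique minimizing orbit. It is nondegenerate in all n+1 directions by taking the Schur complement in ω. Alignment is preserved by equivariance. Taylor expansion of the minimum in s gives (2). ∎

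## 3. Two optimal families through one shell

Fix N ≥ 3 and d ≥ 2. Given a function v of the radius, write $\mathcal E(r)=c(r)+\sum_iv(r_i)$.

A *fork* consists of two regular tuples a, b, of lengths between 2 and N, and a function v on the set of their entries. We require $a_1=b_1=1$, no other coincidence among the entries, and the following.

- **(F1)** a is aligned, and D(a), D(b) > 0.
- **(F2)** For each index j ≥ 2 of b there is i < j with $\partial_{ij}c(b)\ne0$.
- **(F3)** $\partial_1c(a)=\partial_1c(b)$ and $\partial_{11}c(a)>\partial_{11}c(b)$.
- **(F4)** Among all tuples of at most N of these entries, repetitions allowed, $\mathcal E$ is minimal exactly at the permutations of a and of b.

**Proposition 3.** *There is a fork in which a and b both have length N.*

*Proof.* **Step 1: the equilateral triple.** For three unit vectors, Jensen's inequality gives

$$C\ge 3\big(3-\tfrac13|\xi_1+\xi_2+\xi_3|^2\big)^{-1/2}.$$

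So $c(1,1,1)=\sqrt3$, attained exactly at the equilateral triples with sum zero. The map $\xi\mapsto\sum\xi_i$ is a submersion at such a triple, so the same inequality gives nondegeneracy. Thus (1,1,1) is regular. By Lemma 1, the minimizers for nearby radii lie in planes through the origin.

Perturb the radii by $z_k$, and perturb the angle between the two electrons other than k by $\theta_k$, where $\sum\theta_k=0$. With $s=\sum z_k$, the second differential of C is

$$3^{-3/2}\Big(\tfrac34|z|^2+\tfrac74s^2+\tfrac54|\theta|^2-\tfrac{\sqrt3}2\,\theta\cdot z\Big).$$

Minimizing over θ gives

$$c(1+z_1,1+z_2,1+z_3)=\sqrt3-\frac s{\sqrt3}+\frac\mu2\big(|z|^2+3s^2\big)+O(|z|^3),\qquad \mu=\frac1{5\sqrt3}.\tag{3}$$

**Step 2: a competing pair.** Every pair is regular and aligned, with $c=1/(r_1+r_2)$. Put $\ell=3^{1/4}-1$. Then

$$\partial_1c(1,\ell)=-3^{-1/2}=\partial_1c(1,1,1),\qquad \partial_{11}c(1,\ell)=2\cdot3^{-3/4}>4\mu=\partial_{11}c(1,1,1).$$

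Set $v(1)=-5/4$ and $v(\ell)=-\beta$, where $\beta=\frac52+3^{-1/4}-\sqrt3=1.527\ldots$ Then

$$\mathcal E(1,\ell)=\mathcal E(1,1,1)=E_0:=\sqrt3-\tfrac{15}4<-2.$$

Every other tuple with entries in {1, ℓ}, up to order, has larger energy. To see this, use $|x_i-x_j|\le r_i+r_j$. Deleting one entry strictly lowers $\mathcal E$ in each of these cases:

- ℓ occurs at least twice: delete an ℓ, since $1/(2\ell)=1.581\ldots>\beta$.
- ℓ occurs and 1 occurs at least twice: delete a 1, since $\frac12+3^{-1/4}=1.259\ldots>\frac54$.
- 1 occurs at least four times: delete a 1, since $\frac32>\frac54$.

The remaining competitors are ∅, (ℓ), (1) and (1,1). Their energies are 0, −β, −5/4 and −2.

**Step 3: separating the radii.** For small η > 0 let

$$b=(1,1+\eta,1+3\eta),\qquad a=(1,\ell_\eta),\qquad (1+\ell_\eta)^{-2}=-\partial_1c(b).$$

Then $\ell_\eta=\ell+O(\eta)$, and (F2) and (F3) hold. For z ∈ {0, η, 3η} put

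$$v(1+z)=-\tfrac54+\frac z{\sqrt3}-\mu\big(\tfrac12z^2+12\eta z\big).$$

By (3), triples of these three radii have energy

$$E_0+\tfrac{3\mu}2(s^2-8\eta s)+O(\eta^3).$$

The quadratic term is minimal at s = 4η, and only permutations of b have this sum. Also (3) gives $\partial_1c(a)=-3^{-1/2}+12\mu\eta+O(\eta^2)$. Hence

$$\mathcal E(1+z,\ell_\eta)-\mathcal E(a)=\tfrac12\big(2\cdot3^{-3/4}-\mu\big)z^2+O(\eta^3)>0\qquad(z=\eta,3\eta).$$

Choose $v(\ell_\eta)=-\beta+o(1)$ so that $\mathcal E(a)=\mathcal E(b)$. The finitely many other strict inequalities persist from Step 2, so (F4) holds.

Clearly D(a) > 0. Suppose D(b) = 0. A minimizer for b consists of pairwise independent vectors satisfying $\sum_{j\ne i}x_j|x_i-x_j|^{-3}\in\mathbb Rx_i$. Together with $\sum x_j=0$, this forces all three distances to be equal, and then all three radii. This is false, so (F1) holds. We have a fork of lengths (2,3).

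**Step 4: adding electrons.** Suppose we have a fork whose lengths either differ by one, or are equal and less than N with D(a) ≠ D(b). Let p be the shorter tuple in the first case, and the tuple with larger dipole in the second. Let q be the other tuple, and let $n_p\le n_q$ be the lengths. Choose λ < D(p), with λ > D(q) if $n_p=n_q$.

Replace p by (p, R), with R large, and set

$$v(R)=-\frac{n_p}R+\frac\lambda{R^2}.$$

Lemma 2 preserves regularity and (F1), since $D(p,R)\to\infty$. It also preserves the inequality in (F3) and the existing conditions in (F2). If p = b, the new condition in (F2) follows from

$$\partial_i\partial_Rc=2R^{-3}\partial_iD+O(R^{-4}).$$

Indeed, D is positive and homogeneous of degree one, so some $\partial_iD\neq0$.

Since $\partial_{12}c(a)\ne0$ by (1), a change of $a_2$ by o(1) as R → ∞ restores the equality in (F3). We keep the value of v attached to this entry.

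To check (F4), write a tuple as an old part m followed by k copies of R. Its energy is $\mathcal E(m)+o(1)$, so only m = p and m = q can compete. For these two choices,

$$\mathcal E(m,R)-\mathcal E(m)=\frac{n_m-n_p}R+\frac{\lambda-D(m)}{R^2}+O(R^{-3}).$$

This is negative for m = p and positive for m = q. For k ≥ 2, the energy exceeds $\mathcal E(m)$ by at least $k(k-1)/(4R)-O(R^{-2})>0$. These estimates are uniform under the change of $a_2$.

Finally, change $v(a_2)$ by o(1) so that $\mathcal E(p,R)=\mathcal E(q)$. Then (F4) holds.

If the lengths have just become equal, the dipoles differ because D(p, R) is large. So the procedure continues until the lengths are (N, N). ∎

We now extend a and b to curves.

**Proposition 4.** *There are smooth curves a(t), b(t), |t| ≤ τ, of regular N-tuples, with a(t) aligned and $a_1(t)=b_1(t)=1+t$. Their 2N−1 distinct components have nonvanishing derivatives and disjoint ranges. Let U ⊂ ℝ^d be the union of the corresponding 2N−1 open shells, given by |t| < τ. There is a smooth radial function v near $\overline U$ such that*

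$$E(X)=C(X)+\sum_jv(x_j)$$

*has the following properties.*

- **(P1)** *E ≥ 0 on $U^N$. Its zero set there is $\Gamma=\Gamma_a\cup\Gamma_b$, where $\Gamma_a$ and $\Gamma_b$ consist of all permutations of minimizing configurations with radii a(t) and b(t) respectively, |t| < τ.*
- **(P2)** *There is a bounded, continuous, nowhere vanishing function κ on U such that, for every X ∈ Γ, the kernel of $\nabla^2E(X)$ contains a vector $Z=(z_j)$ with $z_j\cdot\xi_j=\kappa(x_j)$ for all j. This kernel also contains $(Ax_j)_j$ for every antisymmetric matrix A.*
- **(P3)** *Let $X\in\overline{\Gamma_a}$ have $x_1$ in the closure of the shared shell. If $\nabla^2E(X)Z=0$ and $z_1=0$, then Z = 0.*

*Proof.* Take the fork of Proposition 3. Only N-tuples matter from now on, so we add a constant to v to make $\mathcal E(a)=\mathcal E(b)=0$.

**Tangent vectors.** Given a symmetric matrix Q and a vector k with nonzero entries, let H be the symmetric matrix with the off-diagonal entries of Q and with Hk = 0. Then

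$$\sum_{i,j}H_{ij}k_ik_jy_iy_j=-\sum_{i<j}Q_{ij}k_ik_j(y_i-y_j)^2.\tag{4}$$

Call k *good* if this form is positive for all nonconstant y. Equivalently, H ≥ 0 with kernel ℝk. This condition is open and invariant under scaling of k.

For $Q=\nabla^2c(b)$, a good vector exists by induction on the number of coordinates. Suppose $(k_1,\dots,k_{n-1})$ is good for the leading block. By (F2) we may perturb it so that $\sigma=\sum_{i<n}Q_{in}k_i\ne0$. Put $k_n=-\epsilon\sigma$, normalize $y_1=0$, and write $y'=(y_2,\dots,y_{n-1})$. The new form is the old one, which is positive definite in y′, plus

$$\epsilon\sigma^2y_n^2+O\big(\epsilon|y'|(|y'|+|y_n|)\big).$$

It is positive definite for small ϵ > 0. We obtain a good vector $k^b$ with $k^b_1=1$, and its matrix $H^b$.

For $Q=\nabla^2c(a)$, take $k^a=(1,\theta s_1s_2,\dots,\theta s_1s_N)$ with θ > 0. By (1), every coefficient $-Q_{ij}k_ik_j$ in (4) is positive, so $k^a$ is good. The entry $H^a_{11}$ is a positive multiple of θ. By (F3) we can therefore choose θ so that

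$$\partial_{11}c(a)-H^a_{11}=\partial_{11}c(b)-H^b_{11}.$$

This says exactly that $\nabla\partial_1c(a)\cdot k^a=\nabla\partial_1c(b)\cdot k^b$.

**Curves and potential.** Put $b(t)=b+tk^b$, and $a_j(t)=a_j+tk_j^a$ for j ≠ 2. Since $\partial_{12}c(a)\neq0$, the equation

$$\partial_1c(a(t))=\partial_1c(b(t))\tag{5}$$

defines $a_2(t)$ near $a_2$, and $a'(0)=k^a$. Extend v near each radius of the fork by

$$v'(a_j(t))=-\partial_jc(a(t)),\qquad v'(b_j(t))=-\partial_jc(b(t)).$$

By (5) the two definitions agree for j = 1.

Now $\mathcal E$ and its gradient vanish along both curves. Its Hessians at a and b are therefore $H^a$ and $H^b$. In particular $\mathcal E$ is strictly convex in $(r_2,\dots,r_N)$ near these points, so it is positive nearby off the curves. Near every N-tuple of radii of the fork that is not a permutation of a or b, it is positive by (F4). This proves (P1) for small τ. After decreasing τ, we also have E ≥ 0 near $\overline U^{\,N}$, and $\ker\nabla^2\mathcal E(a(t))=\mathbb Ra'(t)$ for |t| ≤ τ.

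Vectors tangent to Γ lie in the kernel of $\nabla^2E$. This gives (P2), with $\kappa=a_j'(t)$ at radius $a_j(t)$ and $\kappa=b_j'(t)$ at radius $b_j(t)$.

For (P3), write $E=\mathcal E(r)+(C-c(r))$, where $r=(|x_j|)_j$. Both summands are nonnegative and vanish at X, so Z lies in the kernel of both Hessians. The first shows that $(z_j\cdot\xi_j)_j$ is, up to order, a multiple of a′(t). The multiple is zero because $z_1=0$. Regularity then gives $Z=(Ax_j)_j$ with A antisymmetric. Since $Ax_1=0$ and X is aligned, Z = 0. ∎

## 4. Proof of Theorem A

**Step 1: the density.** Let $U_j$ be the shell swept out by $a_j(t)$, so that $U_1$ is the shared shell. By (P3) and compactness, there are $L,\epsilon_0>0$ and an open neighbourhood $\mathcal N$ of $\Gamma_a\cap\{x_1\in U_1\}$ such that

$$X\in\mathcal N,\quad\|H-\nabla^2E(X)\|\le\epsilon_0,\quad HZ=0,\quad Z\ne0\quad\Longrightarrow\quad|Z|<L|z_1|.\tag{6}$$

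Choose t uniformly in (−τ, τ). Take a minimizing configuration with radii a(t) with probability α, and with radii b(t) otherwise. Apply a random element of G and a random permutation. Let $\rho_*$ be the common marginal of the resulting plan.

The density $\rho_*$ is radial, smooth and positive on U, and zero elsewhere. It is independent of α on $U_1$ and proportional to α on $U_2$. Fix α ∈ (0,1) so small that

$$L^d\sup_{U_2}\rho_*\le\tfrac12\inf_{U_1}\rho_*.\tag{7}$$

By (P1), a plan γ for $\rho_*$ is optimal exactly when it is concentrated on Γ. For such a plan, $\gamma(\Gamma_a)$ is the expected number of electrons in $U_2$, namely α. Each event $\{x_1\in U_j\}$ with 2 ≤ j ≤ N has probability α/N and lies a.s. in $\Gamma_a$. Therefore

$$\gamma(\Gamma_a\cap\{x_1\in U_1\})=\alpha/N.\tag{8}$$

Suppose the theorem is false. Then there are densities $\rho_n\to\rho_*$ in L¹ with optimal Monge plans $\gamma_n$.

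**Step 2: potentials.** We use the truncation argument of [BCD]. Choose $r_0>0$ such that $\sup_x\rho_n(B(x,r_0))<N^{-2}$ for all large n, and put $\delta=r_0/(2N)$. Let w be smooth and even, with $w(x)=1/|x|$ for |x| ≥ δ and $1/\delta\le w(x)\le1/|x|$ for |x| < δ. Put $\tilde C=\sum_{i<j}w(x_i-x_j)$.

For the bounded continuous cost $\tilde C$, Kantorovich duality holds and has maximizers [K]. Replace these successively by their $\tilde C$-transforms, average them, and change sign. This gives uniformly bounded, uniformly Lipschitz and uniformly semiconvex functions $v_n$ with $\tilde C+\sum_jv_n(x_j)\ge0$. Equality holds on the support of every $\tilde C$-optimal plan for $\rho_n$.

On such a support all distances are at least δ. Otherwise it contains some X with, say, $|x_1-x_2|<\delta$. By the choice of $r_0$, it also contains some Y with $|y_j-x_i|\ge r_0$ for all i, j. Exchanging $x_1$ and $y_1$ changes the total cost by at most $2(N-1)/r_0-1/\delta<0$, and leaves the sum of potentials unchanged. This is impossible.

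Since $\tilde C\le C$, the two costs thus have the same minimum, and $\gamma_n$ is $\tilde C$-optimal. Hence

$$E_n:=C+\sum_jv_n(x_j)\ge0,\qquad E_n=0\ \text{ on }\operatorname{supp}\gamma_n.$$

Pass to a subsequence with $\gamma_n\rightharpoonup\gamma$ and $v_n\to v_\infty$ locally uniformly. Then $C+\sum v_\infty(x_j)\ge0$, with equality on supp γ. So γ is optimal for $\rho_*$ and is concentrated on Γ. At γ-a.e. X, the first-order conditions give $\nabla v_\infty(x_1)=-\nabla_{x_1}C=\nabla v(x_1)$. Thus $\nabla v_\infty=\nabla v$ a.e. on U.

**Step 3: the Hessians converge in measure.** By Alexandrov's theorem, $v_n$ has a second-order expansion almost everywhere. Let $W_n=\nabla^2v_n-\nabla^2v$ be the difference of pointwise Hessians on U, and put $W_n=0$ outside U. The matrices $W_n$ are uniformly bounded below.

The singular part of the distributional Hessian of $v_n$ is nonnegative. So for $0\le\chi\in C_c^\infty(U)$ and $e\in\mathbb R^d$,

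$$\int\chi\; e\cdot W_ne\,dx\le\int(v_n-v)\,\partial_e^2\chi\,dx\longrightarrow0.\tag{9}$$

In particular $W_n$ is bounded in $L^1_{\rm loc}(U)$. The laws of $(x,W_n(x))$ under $\rho_n$ and under $\rho_*$ differ by o(1) in total variation. Hence the laws of $(X,W_n(x_1),\dots,W_n(x_N))$ under $\gamma_n$ are tight. Along a subsequence they converge to the law of some $(X,B_1,\dots,B_N)$, where X has law γ and the $B_j$ are symmetric and bounded below.

Apply (9) with $\chi=\psi\rho_*$, where $0\le\psi\in C_c^\infty(U)$. Lower semicontinuity gives $\mathbb E[\psi(x_j)\,e\cdot B_je]\le0$. Thus $B_j$ is integrable and $\mathbb E[B_j\mid x_j]\le0$. Consequently, for every bounded Borel vector field y,

$$\mathbb E\big[y(x_j)\cdot B_j\,y(x_j)\big]\le0.\tag{10}$$

On the other hand, $\gamma_n$-a.e. point is a minimum of $E_n$ at which $E_n$ has a second-order expansion. The resulting matrix inequality passes to the limit:

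$$\nabla^2E(X)+\operatorname{diag}(B_1,\dots,B_N)\ge0\quad\text{a.s.}$$

So for $Z\in\ker\nabla^2E(X)$ we have $\sum_jz_j\cdot B_jz_j\ge0$, and equality forces $B_jz_j=0$ for all j.

First take $z_j=Ax_j$, with A in a basis of antisymmetric matrices. By (10), equality holds almost surely. So $B_j$ vanishes on $x_j^\perp$, which means $B_j=\beta_j\,\xi_j\otimes\xi_j$ for scalars $\beta_j$.

Next take the other kernel vector in (P2). Then $z_j\cdot B_jz_j=\beta_j\kappa(x_j)^2$, and (10) applies with $y(x)=\kappa(x)x/|x|$. Equality holds again, so $\beta_j\kappa(x_j)=0$.

Thus all $B_j$ vanish, and

$$\gamma_n\big(\max_j\|W_n(x_j)\|>\epsilon_0\big)\longrightarrow0.\tag{11}$$

**Step 4: comparison of masses.** By (8) there is an index j ≥ 2 with

$$\gamma(\Gamma_a\cap\{x_1\in U_1,\ x_j\in U_2\})\ge\alpha/N^2.$$

Let $\mathcal G_n$ be the set of $X\in\operatorname{supp}\gamma_n\cap\mathcal N\cap U^N$ such that $x_1\in U_1$, $x_j\in U_2$, and $v_n$ has a second-order expansion at every $x_i$ with $\|W_n(x_i)\|\le\epsilon_0$. After discarding a null set it is Borel. Weak convergence and (11) give

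$$\liminf_n\gamma_n(\mathcal G_n)\ge\alpha/N^2.\tag{12}$$

Fix $X\in\mathcal G_n$, and let H ≥ 0 be the Hessian of $E_n$ at X. Suppose $X'\to X$ in $\mathcal G_n\setminus\{X\}$ and $(X'-X)/|X'-X|\to Z$. Since $E_n(X')=0$, we get Z·HZ = 0. Hence HZ = 0, and $L|z_1|>1$ by (6). So there is an integer m such that

$$|X'-X|\le L|x_1'-x_1|\quad\text{for all }X'\in\mathcal G_n\text{ with }|X'-X|<1/m.$$

For fixed m, the points X with this property form a relatively closed subset of $\mathcal G_n$. Cut these subsets into pieces of diameter less than 1/m. We obtain a countable Borel partition of $\mathcal G_n$, on each piece of which $x_j$ is an L-Lipschitz function of $x_1$.

Write $\gamma_n=(\mathrm{id},T_2,\dots,T_N)_\#\rho_n$, and let

$$F_n=\{x:(x,T_2x,\dots,T_Nx)\in\mathcal G_n\}\subset U_1.$$

The set $T_j(F_n)\subset U_2$ is analytic, hence Lebesgue measurable. The partition gives $|T_j(F_n)|\le L^d|F_n|$. Since $T_j$ preserves $\rho_n$, (7) yields

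$$\rho_n(F_n)\le\rho_n(T_j(F_n))\le\rho_*(T_j(F_n))+o(1)\le\tfrac12\rho_*(F_n)+o(1)\le\tfrac12\rho_n(F_n)+o(1).$$

So $\gamma_n(\mathcal G_n)=\rho_n(F_n)\to0$, contradicting (12). ∎

## 5. Proof of Theorem B

We multiply γ by rapidly oscillating densities that preserve its marginals and its cost, and that reduce the uncertainty in X given $x_1$.

Let Ω be the set of configurations of N distinct nonzero points, so γ(Ω) = 1. Let $\Omega_\delta$ be the subset on which every pair is either aligned with the origin or satisfies $|\xi_i\cdot\xi_j|\le1-\delta$. In §§5.1–5.2 we assume $\gamma(\Omega_\delta)=1$ for some δ ∈ (0,1). Norms are supremum norms, and *symmetric* means invariant under permutations.

### 5.1. Averaging operators

Let h be a bounded Borel function on Ω or on ℝ^d∖{0}. We say that:

- h has *degree ≤ k* if, for every X, the function $g\mapsto h(gX)$ is a polynomial of degree ≤ k in the entries of g;
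- h is *l-high* if $\int_Gh(gX)q(g)\,dg=0$ for every X and every polynomial q of degree ≤ l.

Both classes are closed under uniform limits. G-invariant functions have degree zero. The product of a function of degree ≤ k and a (k+l)-high function is l-high.

Disintegrate $\gamma=\int\gamma_x\,d\rho(x)$ with respect to $x_1$. By averaging over G, we may assume $\gamma_{gx}=g_\#\gamma_x$ for all g and x. We may also assume that $\gamma_x$ is concentrated on $\Omega_\delta\cap\{x_1=x\}$, after setting $\gamma_x=0$ on an invariant null set. With $n_j=\#\Lambda_j$, define

$$Mh(x)=\int h\,d\gamma_x,\qquad Ju(X)=\sum_j\frac{u(x_j)}{n_j},\qquad Ku=M\Big(\sum_{j:\,x_j\notin\Lambda_1}\frac{u(x_j)}{n_j}\Big).$$

These operators preserve both classes above, and $\|K\|\le N$. For symmetric h, every marginal of hγ equals (Mh)ρ.

Call u *balanced* if, γ-a.s., it is constant on each set $\Lambda_j$. For balanced u,

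$$MJu=u+Ku\quad\text{a.e.}\tag{13}$$

*If h is symmetric, then Mh is balanced.* Indeed, given the unordered configuration and the set $\Lambda_1$, the point $x_1$ is uniform on $\Lambda_1$. Together with (H), this gives

$$Mh(x_1)=\mathbb E[h\mid x_1,\Lambda_1]=\mathbb E[h\mid\Lambda_1].$$

By symmetry, $Mh(x_j)$ is the same function of $\Lambda_j$ for every j, which proves the claim. By (13), K therefore preserves balanced functions.

**Lemma 5.** *There is l such that $\|K^2u\|\le\frac12\|u\|$ for all l-high u.*

*Proof.* Let $A_tw(\xi)$ be the mean of w over $\{\zeta\in S^{d-1}:\xi\cdot\zeta=t\}$. By equivariance,

$$Ku(r\xi)=\int A_t[u(r'\,\cdot)](\xi)\,d\nu_r(r',t),$$

where $\nu_r$ is a positive measure of mass at most N, carried by |t| ≤ 1−δ. So it suffices to bound $A_tA_{t'}$ by $1/(2N^2)$ on l-high functions, uniformly for |t|, |t′| ≤ 1−δ.

The operator $A_tA_{t'}$ averages over a random point ζ whose law is invariant under the stabilizer of ξ. The product ξ·ζ has the law of

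$$tt'+\sqrt{(1-t^2)(1-t'^2)}\;Y,$$

where Y is a coordinate of a uniform point of $S^{d-2}$. Since d ≥ 3, Y has a density. Thus $A_tA_{t'}$ has an integrable kernel $k_{t,t'}(\xi\cdot\zeta)$, which depends continuously on (t, t′) in L¹.

By compactness, all these kernels lie within $1/(2N^2)$ in L¹ of polynomials in ξ·ζ of degree at most some l. Such polynomial kernels annihilate l-high functions. ∎

Fix this l. If e is l-high, balanced and of finite degree, the series $u=\sum_{i\ge0}(-K)^ie$ converges uniformly. Its sum has the same three properties, and

$$MJu=e\ \text{ a.e.},\qquad\|u\|\le2(N+1)\|e\|.\tag{14}$$

This allows us to correct small marginal errors exactly.

**Lemma 6.** *For every l′ there are even polynomials $\epsilon_n$ on $S^{d-1}$ that are l′-high and satisfy:*

1. *$\limsup\|\epsilon_n\|\le1$;*
2. *$\epsilon_n(\xi_j)\to0$ and $\epsilon_n(\xi_j)^2\to\frac12$ weak-star in $L^\infty(\gamma)$, for every j;*
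3. *$\|M(\mathbf 1_{\{x_j\notin\Lambda_1\}}\,\psi\,\epsilon_n(\xi_j))\|\to0$ for every j and every ψ of finite degree.*

*Proof.* For $\zeta\in S^{d-1}$ put $p(\zeta)=\zeta_1^2+\zeta_2^4+\dots+\zeta_d^{2d}$. We first check 1–3 for cos(np).

Since p is analytic and nonconstant, it has an absolutely continuous law under the uniform measure. The Riemann–Lebesgue lemma gives 2.

Let ζ(s) be a circle in the sphere, parametrized by angle. Let i be the largest index of a nonconstant coordinate. Then p(ζ(s)) is a trigonometric polynomial of degree exactly 2i, so it is not constant. For every trigonometric polynomial q it follows that

$$\int_0^{2\pi}\cos\big(np(\zeta(s))\big)\,q(s)\,ds\longrightarrow0,\tag{15}$$

uniformly over circles of radius at least $\sqrt\delta$. To see the uniformity, take a convergent sequence of circles. Remove small intervals around the finitely many critical points of the limiting phase, and integrate by parts on the rest.

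Now let $X\in\Omega_\delta$ with $x_j\notin\Lambda_1$. Since d ≥ 3, there is a group $R_s$ of plane rotations that fixes $x_1$ and moves $\xi_j$ on a circle of radius at least $\sqrt\delta$. The measure $\gamma_x$ is invariant under the stabilizer of x. In 3 we may therefore replace the integrand at X by its average over $gR_sX$, with g in this stabilizer and s ∈ [0, 2π]. The functions $s\mapsto\psi(gR_sX)$ are uniformly bounded trigonometric polynomials of bounded degree. So (15) gives 3.

It remains to modify cos(np) by a uniform o(1). First approximate it within 1/n by an even polynomial. Being l′-high amounts to finitely many linear conditions $\int_G\epsilon(ge_1)q(g)\,dg=0$, with deg q ≤ l′. By the Riemann–Lebesgue lemma, these hold up to o(1). Subtracting an o(1) element of a fixed finite-dimensional space of even polynomials makes them exact. ∎

### 5.2. Lowering the conditional variance

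Let φ be one of the countably many functions

$$\varphi(X)=\frac1N\sum_jq\Big(\frac{x_j}{1+|x_j|}\Big),\qquad q\text{ a monomial}.$$

These functions are continuous, symmetric, of finite degree and bounded by 1. Together they separate unordered configurations. For a plan π put

$$V_\varphi(\pi)=\inf_w\int(\varphi(X)-w(x_1))^2\,d\pi,$$

where w ranges over continuous functions with |w| ≤ 1. This is the mean conditional variance of φ given $x_1$. As an infimum of continuous functionals, it is weakly upper semicontinuous.

Call f *admissible* if it is symmetric and of finite degree, fγ is a plan for ρ, and $\int_Gf(gX)\,dg=1$ for all X.

**Lemma 7.** *Let f be admissible with ess inf f > 0. There are admissible $f_n$ with $f_n\gamma\rightharpoonup f\gamma$ and*

$$\limsup_nV_\varphi(f_n\gamma)\le V_\varphi(f\gamma)-\frac{V_\varphi(f\gamma)^2}{32N^2}.$$

*Proof.* Put $m=M(f\varphi)$ and $\sigma=M(f\varphi^2)-m^2$. Since Mf = 1 a.e., we have |m| ≤ 1 a.e. and $V_\varphi(f\gamma)=\int\sigma\,d\rho$. The function m is balanced and of finite degree. Define

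$$h_n=\frac f{4N}\sum_j\frac{\epsilon_n(\xi_j)\,(\varphi-m(x_j))}{n_j},$$

choosing l′ in Lemma 6 so large that each summand, including the factor f, is l-high. Then $h_n$ is symmetric and of finite degree, and $|h_n|\le(\frac12+o(1))f$ a.e.

Split $h_n=h_n'+h_n''$, where $h_n'$ contains the terms with $x_j\in\Lambda_1$. Since $\epsilon_n$ is even and m is balanced,

$$h_n'=\frac1{4N}\,\epsilon_n(\xi_1)\,f\,(\varphi-m(x_1))\quad\text{a.e.}$$

Hence, almost everywhere,

$$Mh_n'=0,\qquad M(h_n'\varphi)=\frac{\epsilon_n\sigma}{4N}.$$

By Lemma 6, both $e_n:=Mh_n''$ and $M(h_n''\varphi)$ tend to zero uniformly.

The function $e_n$ is l-high and of finite degree. It is balanced because it equals $Mh_n$ a.e. Let $u_n$ solve (14) with $e=e_n$, and put

$$f_n=f+h_n-Ju_n.$$

Then $Mf_n=1$ a.e. Since $\|Ju_n\|\to0$, we have $f_n\ge0$ a.e. for large n. The difference $f_n-f$ is l-high, so its G-average vanishes. Thus $f_n$ is admissible. Lemma 6 gives $f_n\gamma\rightharpoonup f\gamma$.

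Finally, $M(f_n\varphi)=m+\epsilon_n\sigma/(4N)+o(1)$ in $L^\infty(\rho)$. Therefore

$$V_\varphi(f_n\gamma)=\int\varphi^2f_n\,d\gamma-\int M(f_n\varphi)^2\,d\rho\;\longrightarrow\;V_\varphi(f\gamma)-\frac1{32N^2}\int\sigma^2\,d\rho.$$

Jensen's inequality finishes the proof. ∎

### 5.3. The Baire argument

We now drop the assumption $\gamma(\Omega_\delta)=1$. We still have $\gamma(\Omega_\delta)\to1$ as δ → 0.

Let $\mathcal A$ be the set of plans fγ, where f is admissible and equals 1 outside some $\Omega_\delta$. It contains γ. Its weak closure $\mathcal K$ is a compact metrizable set of symmetric plans. Every $\pi\in\mathcal K$ has G-average γ. Hence π is concentrated on Ω and has the same cost as γ.

Let O be a nonempty open subset of $\mathcal K$, and put $\nu=\inf_{O\cap\mathcal A}V_\varphi$. We claim that ν = 0.

Take $f\gamma\in O\cap\mathcal A$ with $V_\varphi(f\gamma)$ close to ν. Replacing f by (1−η)f+η changes $V_\varphi$ by at most 4η, so we may assume ess inf f > 0. For small δ, the conditional measure $\gamma^\delta=\gamma(\,\cdot\mid\Omega_\delta)$ is an invariant plan for its own marginal. It satisfies (H), and f is admissible for it.

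Apply Lemma 7 to $\gamma^\delta$, and reset $f_n=1$ outside $\Omega_\delta$. Then $f_n\gamma\in O\cap\mathcal A$ for large n. For both f′ = f and f′ = $f_n$,

$$|V_\varphi(f'\gamma)-V_\varphi(f'\gamma^\delta)|\le4\big(1-\gamma(\Omega_\delta)\big).$$

Let n → ∞, then δ → 0, and then $V_\varphi(f\gamma)\to\nu$. We obtain $\nu\le\nu-\nu^2/(32N^2)$, which proves the claim.

Thus each set $\{V_\varphi<1/i\}$, i = 1, 2, …, is open and dense in $\mathcal K$. By Baire's theorem, the plans π with $V_\varphi(\pi)=0$ for all φ are dense in $\mathcal K$.

For such a π there is a Borel map F with $\{x_1,\dots,x_N\}=F(x_1)$ almost surely. By symmetry this set also equals $F(x_j)$ for every j. Let T(x) be the successor of x in F(x), in cyclic lexicographic order. Almost surely, T permutes the configuration in a single N-cycle.

Given the unordered configuration, $x_1$ is uniform on it, and therefore so is $Tx_1$. Hence T preserves ρ and $T^N=\mathrm{id}$ a.e. Moreover, π is the symmetrization of $(\mathrm{id},T,\dots,T^{N-1})_\#\rho$. Since $\gamma\in\mathcal K$, the theorem follows. ∎

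## 6. Proof of Corollary C

**Case 1.** Choose measurably one minimizing configuration for each N-point set of radii. Lift the radial minimizer using this choice, a random element of G and a random permutation. The resulting plan is invariant and optimal.

The radius $|x_1|$ determines the set of radii, and hence the configuration up to G. Since the radii are distinct, it also determines which electron is $x_1$. So the elements of $\Lambda_1$ are determined multiples of $x_1$, and (H) holds.

In the other two cases, average any optimal plan to make it invariant. It then suffices to show that no configuration realizing c has a pair aligned with the origin.

**Case 2.** If two of the three electrons are aligned with the origin, tangential equilibrium at one of them puts the third on the same line.

Order the radii as $r_1\le r_2\le r_3$. We use two computations from [BDK, proof of Theorem 2.1], which extend to equal radii by continuity. First, the cheapest aligned arrangement is $(r_1,-r_2,r_3)$. Second, when its cost is finite, the determinant of its planar angular Hessian is a positive multiple of

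$$P=r_2(r_3-r_1)^3-r_1(r_2+r_3)^3-r_3(r_1+r_2)^3.$$

An aligned minimizer therefore requires P ≥ 0.

Scale so that $r_1=1$ and $r_3\le12$. The quotient $P/r_3^3$ is increasing in $r_3\ge1$. At $r_3=12$,

$$P=-(r_2+12)(13r_2^2-84r_2+145)<0,$$

because $84^2<4\cdot13\cdot145$. So there is no aligned minimizer.

**Case 3.** For unit vectors, $\sum_{i<j}|\xi_i-\xi_j|^2=N^2-|\sum\xi_i|^2$. When N ≤ d+1, Jensen's inequality then shows that the minimizers for equal radii are exactly the regular simplices centred at the origin. For N ≥ 3 these have no aligned pair. By compactness, the same holds for all minimizers whose radii are sufficiently close to equal. ∎

## References

[BCD] G. Buttazzo, T. Champion, L. De Pascale, *Continuity and estimates for multimarginal optimal transportation problems with singular costs*, Appl. Math. Optim. 78 (2018); arXiv:1608.08780.

[BDG] G. Buttazzo, L. De Pascale, P. Gori-Giorgi, *Optimal-transport formulation of electronic density-functional theory*, Phys. Rev. A 85 (2012), 062502.

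[BDK] U. Bindini, L. De Pascale, A. Kausamo, *On deterministic solutions for multi-marginal optimal transport with Coulomb cost*, arXiv:2011.05063.

[CD] M. Colombo, S. Di Marino, *Equality between Monge and Kantorovich multimarginal problems with Coulomb cost*, Ann. Mat. Pura Appl. 194 (2015).

[CDD] M. Colombo, L. De Pascale, S. Di Marino, *Multimarginal optimal transport maps for one-dimensional repulsive costs*, Canad. J. Math. 67 (2015).

[CFK] C. Cotar, G. Friesecke, C. Klüppelberg, *Density functional theory and optimal transportation with Coulomb cost*, Comm. Pure Appl. Math. 66 (2013).

[CS] M. Colombo, F. Stra, *Counterexamples in multimarginal optimal transport with Coulomb cost and spherically symmetric data*, Math. Models Methods Appl. Sci. 26 (2016).

[DS] C. De Lellis, L. Székelyhidi Jr., *The Euler equations as a differential inclusion*, Ann. of Math. 170 (2009).

[FGG] G. Friesecke, A. Gerolin, P. Gori-Giorgi, *The strong-interaction limit of density functional theory*, in *Density Functional Theory*, Springer, 2023.

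[GKR] A. Gerolin, A. Kausamo, T. Rajala, *Non-existence of optimal transport maps for the multi-marginal repulsive harmonic cost*, SIAM J. Math. Anal. 51 (2019).

[K] H. G. Kellerer, *Duality theorems for marginal problems*, Z. Wahrsch. Verw. Gebiete 67 (1984).

[L] E. H. Lieb, *Density functionals for Coulomb systems*, Int. J. Quantum Chem. 24 (1983).

[O] OpenAI, *A counterexample to the Monge ansatz for the three-marginal Coulomb cost*, preprint, 25 September 2026, github.com/openai/math.

[P] B. Pass, *Remarks on the semi-classical Hohenberg–Kohn functional*, Nonlinearity 26 (2013).

[S+] M. Seidl, S. Di Marino, A. Gerolin, L. Nenna, K. J. H. Giesbertz, P. Gori-Giorgi, *The strictly-correlated electron functional for spherically symmetric systems revisited*, arXiv:1702.05022.

[SGS] M. Seidl, P. Gori-Giorgi, A. Savin, *Strictly correlated electrons in density-functional theory: a general formulation with applications to spherical densities*, Phys. Rev. A 75 (2007), 042511.
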